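\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
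\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\ol}{\overline}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jt}{\langle t\rangle}

\title{The Optimal Rate in the Mean-Field Limit of the Lieb-Liniger Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ bosons on the line with a $\delta$ interaction of strength $\pm1/N$. For the product state built from an arbitrary normalized $\phi_0\in L^2(\R)$, we prove that the $k$-particle reduced density matrix is within $O(k/N)$, in trace norm, of the pure state given by the cubic nonlinear Schr\"odinger equation (NLS). This order is optimal in both $k$ and $N$, and the constant does not depend on $\phi_0$. It grows at most exponentially in time in the attractive case and at most polynomially in the repulsive case. We also show that condensation propagates for arbitrary square-integrable $N$-body data, with no hypothesis on the energy. The proofs use a smoothing estimate for the interacting dynamics which is uniform in $N$, and a polynomial bound for the linearization of the defocusing NLS about any solution of finite mass.
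\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In the mean-field regime, the Lieb-Liniger (LL) model \cite{LL} has the Hamiltonian
\begin{equation}
H_N\coloneqq\sum_{i=1}^N-\D_i+\frac{\kappa}{N}\sum_{1\le i<j\le N}\delta(x_i-x_j),\qquad\kappa\in\{\pm1\}.
\end{equation}
It is the self-adjoint operator on $L^2_{sym}(\R^N)$ given by the corresponding closed, semibounded form on $H^1_{sym}(\R^N)$. For a unit vector $\Phi_{N,0}$, we put $\Phi_N(t)\coloneqq e^{-itH_N}\Phi_{N,0}$, and we let $\gamma_N^{(k)}(t)$ be the partial trace of $|\Phi_N(t)\rangle\langle\Phi_N(t)|$ over the last $N-k$ particles.

If most particles start in a state $\phi_0$ with $\|\phi_0\|_{L^2}=1$, one expects most of them to follow the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:NLS}
(i\p_t+\D)\phi=\kappa|\phi|^2\phi,\qquad\phi|_{t=0}=\phi_0.
\end{equation}
We measure the error by the fraction of particles outside the condensate and by the trace distance:
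\begin{equation}
\alpha_N(t)\coloneqq1-\ip{\phi(t)}{\gamma_N^{(1)}(t)\phi(t)},\qquad
R_N^{(k)}(t)\coloneqq\Tr\Big|\gamma_N^{(k)}(t)-|\phi(t)^{\otimes k}\rangle\langle\phi(t)^{\otimes k}|\Big|.
\end{equation}
Both evolutions are globally defined for $L^2$ data. It is therefore natural to ask for the size of $R_N^{(k)}$ when nothing more is assumed.

\subsection{Prior results}
The problem was first studied by Adami, Bardos, Golse, and Teta \cite{ABGT}. Ammari and Breteaux \cite{AB} proved convergence for $\phi_0\in H^2$, without a rate. Rosenzweig \cite{Ros} obtained a rate by adapting the counting method of Knowles and Pickl \cite{KP}. His theorem assumes $\phi_0\in H^2$ and $\Phi_{N,0}\in H^1$, and its bound involves the difference between the energy per particle and the NLS energy. For product data it gives
\[
R_N^{(k)}(t)\le C_{\phi_0}\sqrt{k|t|}\,N^{-1/6}e^{C\|\phi_0\|_{H^2}^2|t|}.
\]
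For $\phi_0\in L^2$, he proves convergence when the $N$-body datum is cut off at frequency $(\log N)^\eta$, $\eta<1/4$. The error then includes the $L^2$ norm of the discarded tail of $\phi_0$, which can decay arbitrarily slowly.

Potentials $N^\beta V(N^\beta x)$ are treated in \cite{AGT,CH,NN}. In particular, Nam and Napi\'orkowski \cite{NN} prove that Bogoliubov theory approximates the wave function with error $O(N^{-1/4})$ in norm when $\phi_0\in H^3$, and they remark that their proof extends to the $\delta$ potential.

For the Hartree equation, the rate $1/N$ is known for bounded potentials \cite{ES} and, with finite-energy data, for locally square-integrable ones \cite{CLS,MPP,CLL}. Better than exponential growth in time is known in three dimensions, under dispersive assumptions \cite{DL} or for a stationary condensate \cite{BBM}. None of these results covers the $\delta$ potential.

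\subsection{Overview of main results}
All constants $C$ below are absolute. Our first theorem removes the regularity and energy hypotheses of \cite{Ros} and improves the rate.

\begin{thm}[General data]\label{thm:gen}
Let $\kappa\in\{\pm1\}$, and let $\phi_0\in L^2(\R)$ and $\Phi_{N,0}\in L^2_{sym}(\R^N)$ be unit vectors. For all $t\in\R$ and $1\le k\le N$,
\begin{equation}
\alpha_N(t)\le Ce^{C|t|}\Big(\alpha_N(0)+\frac1N\Big),\qquad
R_N^{(k)}(t)\le Ce^{C|t|}\sqrt{k}\,\Big(\alpha_N(0)+\frac1N\Big)^{1/2}.
\end{equation}
\end{thm}

For product data we determine the exact order of the error. Let $S(t,s)$ be the real-linear propagator of the linearized equation
\begin{equation}\label{eq:lin}
(i\p_t+\D)f=\kappa\big(2|\phi|^2f+\phi^2\bar f\big),
\end{equation}
and let $\Lambda(t)$ be the supremum of $\|S(s,s')\|_{L^2\to L^2}$ over $s,s'$ between $0$ and $t$.

\begin{thm}[Product data]\label{thm:prod}
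Let $\kappa\in\{\pm1\}$, let $\phi_0\in L^2(\R)$ be a unit vector, and let $\Phi_{N,0}=\phi_0^{\otimes N}$. For all $t\in\R$ and $1\le k\le N$,
\begin{equation}\label{eq:main}
R_N^{(k)}(t)\le C\jt^{14}\Lambda(t)^6\,\frac kN,
\qquad\text{and hence}\qquad
R_N^{(k)}(t)\le C\,\frac kN\times\begin{cases}\jt^{122},&\kappa=1,\\ e^{C|t|},&\kappa=-1.\end{cases}
\end{equation}
Conversely, for every such $\phi_0$ there is an open dense set of times $t$ at which
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\ \min_{1\le k\le N}\ \frac Nk\,R_N^{(k)}(t)>0.
\end{equation}
\end{thm}

In the repulsive case, the mean-field description of every product state thus remains valid up to a positive power of $N$ in time. This rests on the following result about the NLS itself.

\begin{thm}[Linearized flow]\label{thm:lin}
If $\kappa=1$ and $\|\phi_0\|_{L^2}\le1$, then $\Lambda(t)\le C\jt^{18}$ for all $t\in\R$.
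\end{thm}

\begin{remark}
Strichartz estimates give $\Lambda(t)\le Ce^{C|t|}$. In the defocusing case, the global $L^6_{t,x}$ bound of Ifrim and Tataru \cite{IT} improves this to a stretched exponential. For data in a weighted Sobolev space, the decay proved in \cite{DZ} gives a polynomial bound whose exponent depends on the data. We do not know of an earlier polynomial bound for general $L^2$ data.
\end{remark}

\begin{remark}
Along the way we prove the Bogoliubov approximation in norm, with error $O(N^{-1/2})$, for every $\phi_0\in L^2$ (Proposition \ref{prop:norm}). We do not claim that the dependence on $t$ is optimal in any of our results. In particular, for correlated data and in the attractive case we obtain only exponential bounds in general.
\end{remark}

\subsection{Road map of the proof}
We work with the excitation vector of \cite{LNSS,LNS}. The time derivative of the number of excitations involves the restriction of this vector to the hyperplane $x_1=x_2$. In \cite{NN,Ros}, such singular terms are controlled by the kinetic energy, which is infinite for our data. We control them on average in time instead, using a bounded two-body operator $A$ whose commutator with $-\D$ dominates $\delta(x_1-x_2)$. The key point is that $A$ also regularizes the collisions of either particle with a third one. As a result, the commutator with the interaction is of lower order, uniformly in $N$.

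Obtaining smoothing from a positive commutator goes back to Kato \cite{Kato}, and adding corrections to a counting functional is an idea of Pickl \cite{Pickl}. Space-time estimates for the \emph{free} evolution were used for mean-field limits in \cite{KM,FKS}, and Strichartz bounds for the condensate in \cite{CLL,Ros}.

For Theorem \ref{thm:prod}, we compare the excitation vector with a Gaussian state of the type used in \cite{GMM}. The smoothing estimate lets us do this by duality, without Gronwall's inequality, so that time enters only through $\jt$ and $\Lambda(t)$. We then gain in the trace norm from the parity of the Gaussian state, as in \cite{RS,CLS,MPP}.

For Theorem \ref{thm:lin}, we express the kernel of $S(t,0)$ as a spectral integral of squared Jost solutions, a classical device \cite{Kaup}. The integrand may be exponentially large in $t$. We show that on each short interval of the spectral parameter, it becomes polynomially bounded after subtracting either zero or a fixed entire function. This subtraction does not change the integral.

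\subsection{Organization of the paper}
Section \ref{sec:pre} contains notation, the operator $A$, and facts about the NLS. Section \ref{sec:count} proves the main estimate for the number of excitations. Section \ref{sec:bog} treats the Bogoliubov approximation, and Section \ref{sec:lin} proves Theorem \ref{thm:lin}. Theorems \ref{thm:gen} and \ref{thm:prod} are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}
Complex conjugation reverses time, so we take $t\ge0$ throughout. We use the following notation.

\begin{center}\small
\begin{tabular}{|l|l|}\hline
\textbf{Symbol}&\textbf{Definition}\\\hline
$\lesssim$, $\lesssim_m$&inequality up to a constant which is absolute, or depends only on $m$\\
$\ip{\cdot}{\cdot}$, $\|\cdot\|$&inner product (linear in the second entry); Hilbert space or operator norm\\
$\jt$, $b(t)$&$(1+t^2)^{1/2}$; $1+\|\phi(t)\|_{L^\infty}$\\
$p$, $q$, $h$&$|\phi\rangle\langle\phi|$; $1-p$; $-\D+\kappa|\phi|^2$ (all depending on $t$)\\
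$X_i$, $X_{ij}$&the operator $X$ acting in $x_i$, or in $(x_i,x_j)$\\
$\bar X$, $X^T$&the operators $f\mapsto\ol{X\bar f}$ and $\bar X^*$\\
$\|\cdot\|_{\HS}$&Hilbert-Schmidt norm; we identify operators with their kernels\\
$\tau$&restriction to $x_1=x_2$, bounded from $H^1(\R^n)$ to $L^2(\R^{n-1})$\\\hline
\end{tabular}
\end{center}

\subsection{Function spaces}
Let $\F\coloneqq\bigoplus_{n\ge0}L^2_{sym}(\R^n)$ be the Fock space, with vacuum $\Omega$ and number operator $\cN$. We write $(a_x\Xi)_n=\sqrt{n+1}\,\Xi_{n+1}(x,\cdot)$ and $a^*(f)=\int f(x)a_x^*\,dx$. On the $n$-particle sector, $d\Gamma(X)=\sum_jX_j$ and $\Gamma(q)=q^{\otimes n}$.

Let $A$ be the self-adjoint operator on $L^2(\R)$ with kernel
\[
A(r,r')\coloneqq\tfrac i2\sgn(|r|-|r'|)\,e^{-||r|-|r'||}.
\]
We write $A_{ij}$ for $A$ acting in the variable $r=x_i-x_j$, with $(x_i+x_j)/2$ and the remaining variables fixed. Note that $A_{ij}=A_{ji}$.

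\begin{lemma}[Positive commutator]\label{lem:A}
The operator $A_{12}$ is bounded on $L^2(\R^n)$ and on $H^1(\R^n)$. If $G\in H^1(\R^n)$ is symmetric in $x_1,x_2$, then
\begin{equation}\label{eq:comm}
2\Im\ip{\nabla A_{12}G}{\nabla G}\ge4\|\tau G\|^2-\|G\|^2.
\end{equation}
Moreover, for every $G\in H^1(\R^n)$ we have $\|\tau A_{12}G\|\lesssim\|G\|$ and, if $n\ge3$, $\|\tau A_{13}G\|\lesssim\|G\|$.
\end{lemma}

\begin{proof}
Schur's test gives $\|A\|\le2$. The operator $A$ annihilates odd functions and has even range. For even $f$ and $r>0$ we have $Af=iDf$, where
\[
Df(r)\coloneqq\int_0^\infty\sgn(r-s)e^{-|r-s|}f(s)\,ds,\qquad Ef(r)\coloneqq\int_0^\infty e^{-|r-s|}f(s)\,ds.
\]
Since $(Df)'=2f-Ef$, the operator $A$ maps $L^2$ to $H^1$. This gives the boundedness of $A_{12}$ on $H^1$.

We also have $(Ef)'=-Df$, and $D$ is skew-adjoint on $L^2(\R_+)$. Integrating by parts,
\[
\Im\ip{(Af)'}{f'}_{\R}=-2\Re\ip{2f-Ef}{f'}_{\R_+}=2|f(0)|^2-2\Re\big(\ol{Ef(0)}f(0)\big)\ge|f(0)|^2-\tfrac14\|f\|_{L^2(\R)}^2,
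\]
because $|Ef(0)|^2\le\frac14\|f\|^2_{L^2(\R)}$. In the coordinates $r=x_1-x_2$, $\rho=(x_1+x_2)/2$, we have $\D_1+\D_2=2\p_r^2+\frac12\p_\rho^2$. The derivatives other than $\p_r$ commute with $A_{12}$, so they contribute real terms. This proves \eqref{eq:comm}.

The bound for $\tau A_{12}$ follows from $\sup_r\int|A(r,r')|^2dr'\le\frac12$. The same inequality gives, with $\rho=(x+x_3)/2$,
\[
|(A_{13}G)(x,x,x_3,\dots)|^2\le\tfrac12\int|G(\rho+\tfrac{r'}2,x,\rho-\tfrac{r'}2,\dots)|^2\,dr'.
\]
Integrating in all variables, with $dx_3=2\,d\rho$ at fixed $x$, yields the bound for $\tau A_{13}$.
\end{proof}

Applying \eqref{eq:comm} to the derivative of $\ip{e^{is\D}G}{A_{12}e^{is\D}G}$, we find for symmetric $G$ on $\R^2$ that
\begin{equation}\label{eq:free}
\int_0^t\|\tau e^{is\D}G\|^2ds\lesssim\jt\|G\|^2.
\end{equation}

\subsection{The 1D cubic NLS}
We use the following standard facts; see \cite{Tsu} and \cite[Chapter 3]{Tao}.

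\begin{prop}\label{prop:nls}
For $\|\phi_0\|_{L^2}\le1$, equation \eqref{eq:NLS} has a unique solution in $C_tL^2_x\cap L^4_{t,loc}L^\infty_x$. The mass is conserved, and $\|\phi\|_{L^4(I;L^\infty)}\lesssim1$ on every interval $I$ of length one. On compact intervals, $\phi$ depends continuously on $\phi_0$ in these norms. Schwartz data give Schwartz solutions, which depend smoothly on parameters in the data.
\end{prop}

Consequently,
\begin{equation}\label{eq:b}
\int_0^tb(s)^2\,ds\lesssim\jt,\qquad1\le\Lambda(t)\le\exp\int_0^tb(s)^2\,ds\le Ce^{Ct}.
\end{equation}
The coefficients in \eqref{eq:lin} depend continuously on $\phi_0$ in $L^1_{t,loc}L^\infty_x$. Hence $\Lambda(t)$ is a continuous function of $\phi_0\in L^2$.

\section{The counting functional}\label{sec:count}

\subsection{Excitations}
Let $\F_\perp(t)\coloneqq\Gamma(q(t))\F$. Following \cite{LNSS}, define
\[
(\cU_N\Phi)_n\coloneqq\binom Nn^{1/2}q^{\otimes n}\int\ol{\phi(x_{n+1})\cdots\phi(x_N)}\,\Phi(\cdot,x_{n+1},\dots,x_N)\,dx_{n+1}\cdots dx_N,\qquad0\le n\le N.
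\]
The map $\cU_N=\cU_N(t)$ is unitary from $L^2_{sym}(\R^N)$ onto $1_{\cN\le N}\F_\perp(t)$, and it carries $\sum_jq_j$ to $\cN$. In particular, $N\alpha_N=\ip{\cU_N\Phi_N}{\cN\cU_N\Phi_N}$.

For the rest of this section, $\phi_0$ is a Schwartz function. We introduce three maps with values in $L^2(\R_x;\F)$:
\[
L_0\Xi\coloneqq\phi(x)^2\,\Xi,\qquad L_1\Xi\coloneqq\phi(x)a_x\Xi,\qquad L_2\Xi\coloneqq a_xa_x\Xi.
\]
For $m\ge0$, we set $\|\Xi\|_m\coloneqq\|(\cN+1)^m\Xi\|$ and $[\Xi]_m\coloneqq\|(\cN+1)^{m-1}L_2\Xi\|$. Since $\|\phi^2\|_{L^2}\le b$,
\begin{equation}\label{eq:L}
\|(\cN+1)^{m-j/2}L_j\Xi\|\le\begin{cases}b\|\Xi\|_m,&j=0,1,\\ [\Xi]_m,&j=2.\end{cases}
\end{equation}
For $N\in\N\cup\{\infty\}$, consider the Hermitian form
\[
\cW^N(\Upsilon,\Xi)\coloneqq\kappa\sum_{i,j=0}^2\ip{L_i\Upsilon}{c^N_{ij}(\cN)L_j\Xi},\qquad c_{ij}^N=c_{ji}^N.
\]
For finite $N$, we set $c^N_{ij}(n)=0$ if $n+\max(i,j)>N$, and otherwise
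\begin{gather*}
c^N_{00}=\frac{n(n+1)}{2N},\qquad c^N_{01}=-\frac{(n+1)\sqrt{N-n}}{N},\qquad c^N_{11}=1-\frac{2(n+1)}N,\\
c^N_{02}=\frac{\sqrt{(N-n)(N-n-1)}}{2N},\qquad c^N_{12}=\frac{\sqrt{N-n-1}}{N},\qquad c^N_{22}=\frac1{2N}.
\end{gather*}
For $N=\infty$, we set $c^\infty_{11}=1$ and $c^\infty_{02}=\frac12$, and the other coefficients vanish. By inspection, for all $n\ge0$,
\begin{equation}\label{eq:c}
|c^N_{ij}(n)|\lesssim(n+1)^{1-\frac{i+j}2},\qquad|c^N_{ij}(n)-c^\infty_{ij}(n)|\lesssim N^{-1/2}(n+1)^{\frac32-\frac{i+j}2}.
\end{equation}

\begin{mydef}
A \emph{regular $N$-solution} is a curve $\Xi(t)\in\F_\perp(t)$ with the following properties. Each $\Xi_n$ belongs to $C_tH^1\cap C^1_tH^{-1}$. The norms $\|\Xi_n\|_{H^1}$ decay faster than any power of $n$, locally uniformly in $t$. For every $\Upsilon$ with finitely many nonzero components, all in $H^1$,
\begin{equation}\label{eq:exc}
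\ip{\Upsilon}{i\p_t\Xi}=\ip{\Upsilon}{d\Gamma(h)\Xi}+\cW^N(\Gamma(q)\Upsilon,\Xi).
\end{equation}
\end{mydef}

The decay in $n$ justifies the sums over sectors below. The next lemma is the computation of \cite{LNS}, in a form suited to the $\delta$ potential.

\begin{lemma}\label{lem:exc}
If $\Phi_{N,0}\in H^1_{sym}(\R^N)$, then $e^{-i\theta_N(t)}\cU_N(t)\Phi_N(t)$ is a regular $N$-solution, where $\theta_N(t)\coloneqq\kappa\frac{N+1}2\int_0^t\|\phi\|_{L^4}^4\,ds$.
\end{lemma}

\begin{proof}
The spectral theorem gives $\Phi_N\in C_tH^1\cap C_t^1H^{-1}$, and $\cU_N$ preserves this regularity. Since $i\p_t\phi=h\phi$ and $i\p_tq=[h,q]$,
\[
i\p_t(\cU_N\Phi_N)=d\Gamma(h)\cU_N\Phi_N+\cU_N\Big(H_N-\sum_jh_j\Big)\Phi_N.
\]
The quadratic form of $H_N-\sum_jh_j$ is $\kappa\int\big(\frac1{2N}\|a_xa_x\Phi\|^2-\|\phi(x)a_x\Phi\|^2\big)dx$. Inserting $1=p+q$ in the annihilated variable gives $\cU_{N-1}a_x\Phi=(\phi(x)\sqrt{N-\cN}+a_x)\cU_N\Phi$. Therefore
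\[
\cU_{N-1}\phi(x)a_x\Phi=\sum_jd_j(\cN)L_j\cU_N\Phi,\qquad\cU_{N-2}a_xa_x\Phi=\sum_je_j(\cN)L_j\cU_N\Phi,
\]
where $d(n)=(\sqrt{N-n},1,0)$ and $e(n)=(\sqrt{(N-n)(N-n-1)},\,2\sqrt{N-n-1},\,1)$. For $n+\max(i,j)\le N$ one has
\[
\frac{e_ie_j}{2N}-d_id_j=c^N_{ij}-\frac{N+1}2\delta_{i0}\delta_{j0}.
\]
The last term contributes the constant $-\dot\theta_N$, which the phase removes.
\end{proof}

\subsection{Estimate for the counting functional}
The main estimate of this section is the following.

\begin{prop}[Moments and smoothing]\label{prop:main}
Let $m\ge0$ and $N\in\N\cup\{\infty\}$. Every regular $N$-solution satisfies $\|\Xi(t)\|=\|\Xi(0)\|$ and
\begin{gather}
\|\Xi(t)\|_m\le C_me^{C_mt}\|\Xi(0)\|_m,\label{eq:mom}\\
\int_0^t\big(b\|\Xi\|_m+[\Xi]_m\big)^2ds\lesssim_m\jt\sup_{0\le s\le t}\|\Xi(s)\|_m^2.\label{eq:smooth}
\end{gather}
\end{prop}

We begin by differentiating $\|\Xi\|_m^2$. Put $w(n)=(n+1)^{2m}$. Since $L_iw(\cN)=w(\cN+i)L_i$ and the matrix $c^N$ is real and symmetric, \eqref{eq:exc} gives
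\[
\frac d{dt}\|\Xi\|_m^2=2\Im\cW^N(w(\cN)\Xi,\Xi)=2\kappa\sum_{i<j}\Im\ip{L_i\Xi}{\big(w(\cN+i)-w(\cN+j)\big)c^N_{ij}(\cN)L_j\Xi}.
\]
This vanishes for $m=0$. In general, \eqref{eq:c} bounds the coefficient by $C_m(n+1)^{2m-(i+j)/2}$. As $i\le1$ in every term, \eqref{eq:L} yields
\begin{equation}\label{eq:dmom}
\Big|\frac d{dt}\|\Xi\|_m^2\Big|\lesssim_mb\|\Xi\|_m\big(b\|\Xi\|_m+[\Xi]_m\big).
\end{equation}

\subsection{Auxiliary control}
To control $[\Xi]_m$, let $\cA$ act as $\sum_{i<j}A_{ij}$ on each sector, and define
\[
\cM(t)\coloneqq\ip{\Xi}{(\cN+1)^{2m-2}\cA\,\Xi}.
\]
Since $\cA$ has norm at most $n^2$ on the $n$-particle sector, $|\cM|\le\|\Xi\|_m^2$.

\begin{prop}\label{prop:aux}
There are constants $c_m,C_m>0$, independent of $N$ and $\phi$, such that every regular $N$-solution satisfies $\dot\cM\ge c_m[\Xi]_m^2-C_mb^2\|\Xi\|_m^2$.
\end{prop}

\begin{proof}
Now put $w(n)=(n+1)^{2m-2}$. Let $\cB$ act as $\sum_{i<j}\tilde A_{ij}$ on each sector, where $\tilde A_{ij}\coloneqq q_iq_jA_{ij}q_iq_j$. Then $\cB$ is self-adjoint, it has norm at most $n^2$ on the $n$-particle sector, and $\Gamma(q)\cA\Xi=\cB\Xi$. By \eqref{eq:exc},
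\[
\dot\cM=2\Im\ip{w(\cN)\cA\Xi}{d\Gamma(h)\Xi}+2\Im\cW^N(w(\cN)\cB\Xi,\Xi)\eqqcolon\mathrm{Term}_1+\mathrm{Term}_2.
\]

\emph{Estimate for $\mathrm{Term}_1$.} By symmetry, we may replace $\cA$ by $\binom n2A_{12}$. The potential $|\phi(x_j)|^2$ commutes with $A_{12}$ for $j\ge3$. Hence \eqref{eq:comm} gives
\[
\mathrm{Term}_1\ge\sum_{n\ge2}w(n)\binom n2\Big(4\|\tau\Xi_n\|^2-Cb^2\|\Xi_n\|^2\Big)\ge2c_m[\Xi]_m^2-Cb^2\|\Xi\|_m^2,
\]
where we used $\|L_2\Xi_n\|^2=n(n-1)\|\tau\Xi_n\|^2$.

\emph{Estimate for $\mathrm{Term}_2$.} Write $L_i\cB=\cB L_i+J_i$. Then $J_0=0$, and
\[
J_1\Xi_n=\sqrt n\,\phi(x_1)\sum_{j\ge2}\tilde A_{1j}\Xi_n,\qquad
J_2\Xi_n=\sqrt{n(n-1)}\;\tau\Big(\tilde A_{12}+\sum_{j\ge3}(\tilde A_{1j}+\tilde A_{2j})\Big)\Xi_n.
\]
We have $\|\tau p_1\|,\|\tau p_2\|\le b$, and $q_j$ commutes with $\tau$ for $j\ge3$. Expanding the left factors $q_1=1-p_1$ and $q_2=1-p_2$ and using Lemma \ref{lem:A}, we see that $\tau\tilde A_{12}$, $\tau\tilde A_{1j}$, and $\tau\tilde A_{2j}$ have norm $\lesssim b$ on $L^2$. Thus
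\begin{equation}\label{eq:J}
\|J_i\Xi_n\|\lesssim b\,n^{1+i/2}\|\Xi_n\|.
\end{equation}
Since $\cB$ is self-adjoint and commutes with $\cN$,
\begin{align*}
\mathrm{Term}_2={}&2\kappa\sum_{i<j}\Im\ip{\cB L_i\Xi}{\big(w(\cN+i)-w(\cN+j)\big)c^N_{ij}(\cN)L_j\Xi}\\
&+2\kappa\sum_{i,j}\Im\ip{J_i\Xi}{w(\cN+i)c^N_{ij}(\cN)L_j\Xi}.
\end{align*}
In the first sum we have $i\le1$, and the total weight is $\lesssim_m(n+1)^2(n+1)^{2m-3}(n+1)^{1-(i+j)/2}=(n+1)^{2m-(i+j)/2}$. In the second sum, \eqref{eq:c} and \eqref{eq:J} give the total weight $b(n+1)^{2m-j/2}$ acting between $\Xi$ and $L_j\Xi$. So by \eqref{eq:L},
\[
|\mathrm{Term}_2|\lesssim_mb\|\Xi\|_m\big(b\|\Xi\|_m+[\Xi]_m\big).
\]
Young's inequality completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
The corrected functional $\mathcal E\coloneqq2\|\Xi\|_m^2-\cM$ lies between $\|\Xi\|_m^2$ and $3\|\Xi\|_m^2$. By \eqref{eq:dmom}, Proposition \ref{prop:aux}, and Young's inequality, $\dot{\mathcal E}\lesssim_mb^2\mathcal E$. Gronwall's inequality and \eqref{eq:b} give \eqref{eq:mom}. Integrating Proposition \ref{prop:aux} in time and using \eqref{eq:b} gives \eqref{eq:smooth}. \qed

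\section{The Bogoliubov approximation}\label{sec:bog}

\subsection{The pair kernel}
Let $\phi_0\in L^2$ be a unit vector. Define
\[
B\coloneqq\kappa\big(|\phi|^2+q|\phi|^2q\big),\qquad\tilde h\coloneqq-\D+B,\qquad K\coloneqq\kappa\,q\phi^2\bar q=K^T.
\]
Both $B$ and $K$ have norm $\lesssim b^2$. Write the propagator of
\begin{equation}\label{eq:proj}
i\p_tf=\tilde hf+K\bar f
\end{equation}
as $f\mapsto\su(t,s)f+\sv(t,s)\bar f$, with $\su,\sv$ complex-linear. We omit $s$ when $s=0$. Then
\begin{equation}\label{eq:SS}
\mathbb S\coloneqq\begin{pmatrix}\su&\sv\\\bar\sv&\bar\su\end{pmatrix}\qquad\text{solves}\qquad i\p_t\mathbb S=\begin{pmatrix}\tilde h&K\\-\bar K&-\bar{\tilde h}\end{pmatrix}\mathbb S.
\end{equation}
With $\sigma_3=\operatorname{diag}(1,-1)$, this equation implies $\mathbb S^*\sigma_3\mathbb S=\mathbb S\sigma_3\mathbb S^*=\sigma_3$. In particular,
\[
\bar\su^*\bar\su=1+\sv^*\sv,\qquad\bar\su\bar\su^*=1+\bar\sv\bar\sv^*,\qquad\bar\su^T\sv=\sv^T\bar\su.
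\]
So $\bar\su$ is invertible, and $Z\coloneqq\sv\bar\su^{-1}$ satisfies
\begin{equation}\label{eq:Z}
Z=Z^T,\qquad\|Z\|<1,\qquad(1-Z^*Z)^{-1}=1+\bar\sv\bar\sv^*.
\end{equation}

\begin{lemma}\label{lem:v}
We have $Z=qZ\bar q$ and $\|\sv(t)\|_{\HS}\lesssim\jt^2\Lambda(t)$. In Hilbert-Schmidt norm, $\sv(t)$ and $Z(t)$ depend continuously on $t$ and on $\phi_0$. If $\phi_0$ is Schwartz, then $Z\in C_tH^1(\R^2)\cap C^1_tH^{-1}(\R^2)$ and
\begin{equation}\label{eq:ric}
i\p_tZ=\tilde hZ+Z\bar{\tilde h}+K+Z\bar KZ,\qquad Z(0)=0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: operator norm.} Let $\phi_0$ be Schwartz, and let $f$ solve \eqref{eq:lin} with $f(s)\perp\phi(s)$. Then $\Re\ip\phi f$ is conserved, so $pf\in i\R\phi$ and $|\phi|^2pf+\phi^2\ol{pf}=0$. It follows that $qf$ solves \eqref{eq:proj}. Every complex multiple of $\phi$ also solves \eqref{eq:proj}. Hence the propagator of \eqref{eq:proj} acts as $q(t)S(t,s)$ on $\phi(s)^\perp$ and sends $c\phi(s)$ to $c\phi(t)$. This shows that $\|\mathbb S(t,s)\|\lesssim\Lambda(t)$ for $0\le s\le t$, and that $q\sv=\sv$. The latter gives $Z=qZ\bar q$. These statements extend to $\phi_0\in L^2$, since $B$ and $K$ depend continuously on $\phi_0$ in $L^1_{t,loc}$ with values in the bounded operators.

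\emph{Step 2: Hilbert-Schmidt norm.} Set
\[
Z_0(t)\coloneqq-i\int_0^te^{i(t-s)\D}K(s)e^{i(t-s)\D}\,ds.
\]
The kernel of $K$ is $\kappa\phi(x)^2\delta(x-y)$ plus a kernel of $L^2$ norm at most $2b^2$. The dual of \eqref{eq:free} therefore gives
\[
\|Z_0(t)\|_{\HS}\lesssim\jt^{1/2}\|\phi^2\|_{L^2([0,t]\times\R)}+\int_0^tb^2\,ds\lesssim\jt.
\]
The same estimate shows that $Z_0$ is continuous in $t$ and $\phi_0$. Let $\mathsf w(t)$ be the unitary propagator of $\tilde h$. The column $(Z_0\bar{\mathsf w},\bar{\mathsf w})$ solves the equation in \eqref{eq:SS} up to a forcing term, and Duhamel's formula gives
\[
\begin{pmatrix}\sv\\\bar\su\end{pmatrix}(t)=\begin{pmatrix}Z_0\bar{\mathsf w}\\\bar{\mathsf w}\end{pmatrix}(t)+i\int_0^t\mathbb S(t,s)\begin{pmatrix}-(BZ_0+Z_0\bar B)\bar{\mathsf w}\\\bar KZ_0\bar{\mathsf w}\end{pmatrix}(s)\,ds.
\]
Together with \eqref{eq:b}, this yields the bound on $\sv$ and the asserted continuity.

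\emph{Step 3: regularity.} Let $\phi_0$ be Schwartz. Then $e^{-it\D}\sv$ and $e^{it\D}\bar\su$ are strongly $C^1$. The product rule and \eqref{eq:SS} give \eqref{eq:ric} in Duhamel form. That is, $Y=Z$ solves the linear equation
\[
Y(t)=Z_0(t)-i\int_0^te^{i(t-s)\D}\big(BY+Y(\bar B+\bar KZ)\big)(s)\,e^{i(t-s)\D}\,ds.
\]
Since $K\in C^1_tH^{-1}(\R^2)$, an integration by parts in $s$ shows that $Z_0\in C_tH^1(\R^2)$. Since $B$ is bounded on $H^1(\R)$, the linear equation is uniquely solvable both among bounded operators and among Hilbert-Schmidt operators from $L^2$ to $H^1$. So $Z$ belongs to the latter class, continuously in $t$. By symmetry of its kernel, $Z\in C_tH^1(\R^2)$. Finally, \eqref{eq:ric} gives $\p_tZ\in C_tH^{-1}$.
\end{proof}

\subsection{The Gaussian state}
Put $\mathcal P(Y)\coloneqq\frac12\iint Y(x,y)a_x^*a_y^*\,dx\,dy$, and define
\[
\Theta(t)\coloneqq\det(1-Z^*Z)^{1/4}\,e^{\mathcal P(Z)}\Omega\in\F_\perp(t).
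\]
Only the even sectors of $\Theta$ are nonzero.

\begin{lemma}\label{lem:gauss}
We have $\|\Theta\|=1$ and $\|\Theta(t)\|_m\lesssim_m(\jt^4\Lambda(t)^2)^m$. If $\phi_0$ is Schwartz, then $\Theta$ is a regular $\infty$-solution, up to a time-dependent phase.
\end{lemma}

\begin{proof}
By the Takagi decomposition, $Z=\sum_j\lambda_je_j\otimes e_j$ with $e_j$ orthonormal and $0\le\lambda_j<1$. Put $\nu_j\coloneqq\lambda_j^2/(1-\lambda_j^2)$. By \eqref{eq:Z}, $\nu\coloneqq\sum_j\nu_j=\|\sv\|_{\HS}^2$. Computing mode by mode with $\sum_n\binom{2n}n(x/4)^n=(1-x)^{-1/2}$, we find
\[
\sum_n(1+\epsilon)^{n/2}\|\Theta_n\|^2=\prod_j(1-\epsilon\nu_j)^{-1/2}\le(1-\epsilon\nu)^{-1/2}\qquad\text{if }0\le\epsilon\nu<1.
\]
The choice $\epsilon=0$ gives $\|\Theta\|=1$. The choice $\epsilon=1/(2+2\nu)$ gives $\|\Theta\|_m\lesssim_m(1+\nu)^m$, and Lemma \ref{lem:v} bounds $\nu$.

Now let $\phi_0$ be Schwartz, and put $\Theta'\coloneqq e^{\mathcal P(Z)}\Omega$. The commutation relations give
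\[
a_x\Theta'=a^*(Z(x,\cdot))\Theta',\qquad a_xa_x\Theta'=\big(Z(x,x)+a^*(Z(x,\cdot))^2\big)\Theta'.
\]
The first identity implies $\|\nabla\Theta'_n\|\le\sqrt n\,\|Z\|_{H^1}\|\Theta'_{n-2}\|$. With Lemma \ref{lem:v}, this gives the required regularity and decay. For $N=\infty$, the right-hand side of \eqref{eq:exc} is given by
\[
d\Gamma(\tilde h)+\mathcal P(K)+\frac\kappa2\,\Gamma(q)\int\bar\phi(x)^2a_xa_x\,dx.
\]
Since $Z=qZ\bar q$, this operator maps $\Theta'$ to
\[
\big(\mathcal P(\tilde hZ+Z\bar{\tilde h}+K+Z\bar KZ)+\mu\big)\Theta',\qquad\mu(t)\coloneqq\frac\kappa2\int\bar\phi(x)^2Z(x,x)\,dx.
\]
By \eqref{eq:ric}, this equals $(i\p_t+\mu)\Theta'$. So $e^{-i\int_0^t\mu}\,\Theta'$ is a regular $\infty$-solution. Its norm is conserved, so it differs from $\Theta$ by a phase.
\end{proof}

\begin{prop}[Norm approximation]\label{prop:norm}
If $\phi_0\in L^2$ is a unit vector and $\Phi_{N,0}=\phi_0^{\otimes N}$, then
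\[
\min_{\theta\in\R}\big\|\cU_N(t)\Phi_N(t)-e^{i\theta}\Theta(t)\big\|\lesssim\frac{\jt^7\Lambda(t)^3}{\sqrt N}.
\]
\end{prop}

\begin{proof}
For fixed $N$ and $t$, both sides are continuous in $\phi_0$. Indeed, each component of the unit vector $\Theta$ is continuous by Lemma \ref{lem:v}. So we may assume that $\phi_0$ is Schwartz.

Let $\Xi$ and $\tilde\Theta$ be the regular solutions given by Lemmas \ref{lem:exc} and \ref{lem:gauss}. Both equal $\Omega$ at $t=0$. Let $\Upsilon$ be the regular $N$-solution associated to any other unit vector in $H^1_{sym}(\R^N)$. Then $\ip\Upsilon\Xi$ is constant, and
\[
i\frac d{dt}\ip{\Upsilon}{\tilde\Theta}=(\cW^\infty-\cW^N)(\Upsilon,\tilde\Theta).
\]
By \eqref{eq:L} and \eqref{eq:c}, the modulus of the right-hand side is
\[
\lesssim N^{-1/2}\big(b\|\Upsilon\|_0+[\Upsilon]_0\big)\big(b\|\tilde\Theta\|_{3/2}+[\tilde\Theta]_{3/2}\big).
\]
We integrate in time, use Cauchy-Schwarz, and apply \eqref{eq:smooth} to both factors. This gives
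\[
|\ip{\Upsilon(t)}{\tilde\Theta(t)-\Xi(t)}|\lesssim N^{-1/2}\jt\sup_{0\le s\le t}\|\Theta(s)\|_{3/2}\lesssim N^{-1/2}\jt^7\Lambda(t)^3.
\]
The vectors $\Upsilon(t)$ are dense in the unit sphere of $1_{\cN\le N}\F_\perp(t)$. For the remaining sectors, we use $\|1_{\cN>N}\Theta\|\le N^{-1/2}\|\Theta\|_{1/2}$.
\end{proof}

\section{The linearized defocusing NLS}\label{sec:lin}
This section is independent of the previous two. We take $\kappa=1$, and by continuity of $\Lambda$ we may assume that $\phi_0$ is Schwartz. The main step is a pointwise bound.

\begin{prop}\label{prop:ker}
If $\|\phi_0\|_{L^2}\le1$, $t\ge10$, and $f\in C_c^\infty(\R)$, then $\|S(t,0)f\|_{L^\infty}\lesssim t^{16}\|f\|_{L^1}$.
\end{prop}

\subsection{Jost solutions}
Put $u\coloneqq\phi/\sqrt2$, so that $iu_t+u_{xx}=2|u|^2u$. This is the compatibility condition for the system
\[
\psi_x=U\psi,\quad\psi_t=\big(2zU+i\sigma_3(Q_x-Q^2)\big)\psi,\qquad U\coloneqq-iz\sigma_3+Q,\quad Q\coloneqq\begin{pmatrix}0&u\\\bar u&0\end{pmatrix}.
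\]
We write $z=\xi+i\eta$ and $\vartheta=zx+2z^2t$. For a matrix function $M$, we put $M^\sharp(z)\coloneqq\sigma_1\ol{M(\bar z)}\sigma_1$, where $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The system is invariant under $\sharp$.

We recall the standard direct scattering theory for Schwartz potentials \cite{BC,FT,DZ}. For $\eta\ge0$ there are solutions $\psi^\mp$ of both equations such that $e^{i\vartheta}\psi^-\to(1,0)^T$ as $x\to-\infty$ and $e^{-i\vartheta}\psi^+\to(0,1)^T$ as $x\to+\infty$. They are analytic for $\eta>0$ and continuous for $\eta\ge0$. The Wronskian $a(z)=\det(\psi^-,\psi^+)$ depends only on $z$ and does not vanish. Let
\[
\Psi=(\Psi_1,\Psi_2)\coloneqq(\psi^-,\psi^+/a)\quad\text{for }\eta>0,\qquad\Psi\coloneqq\Psi^\sharp\quad\text{for }\eta<0.
\]
Then $\det\Psi=1$. As $z\to\infty$ in either closed half-plane, locally uniformly in $(t,x)$,
\begin{equation}\label{eq:asym}
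\Psi e^{i\vartheta\sigma_3}=1+\frac{M_1}z+O(z^{-2}),\qquad(M_1)_{12}=\frac u{2i},\qquad(M_1)_{11}=\frac i2\int_{-\infty}^x|u|^2,
\end{equation}
with the same $M_1$ in both. This expansion comes from integrating by parts in the Volterra equations for $\psi^\mp$, and it may be differentiated with respect to a parameter on which $u$ depends smoothly.

Fix two points $X=(t,x)$ and $X'=(0,y)$ with $t\ge10$, and put $\xi_0\coloneqq(y-x)/4t$. The transfer matrix $T(z)\coloneqq\Psi(X)\Psi(X')^{-1}$ is entire, because it is obtained by solving the system along a path from $X'$ to $X$. It satisfies $\det T=1$ and $T^\sharp=T$. For $\eta>0$, define
\[
g(z)\coloneqq\log\big|\psi_1^-(X)/\psi_1^-(X')\big|,\qquad r_-\coloneqq\psi_2^-/\psi_1^-,\qquad r_+\coloneqq\psi_1^+/\psi_2^+.
\]

\begin{lemma}\label{lem:jost}
The function $g$ is harmonic for $\eta>0$. There is an absolute constant $C_0$ such that, for $0<\eta\le1$,
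\begin{gather}
|\Psi_1||\Psi_2|\lesssim\eta^{-1}\quad\text{and}\quad\int_\R|r_\pm(\xi+i\eta)|^2d\xi\le\pi\quad\text{at every point of space-time},\label{eq:j1}\\
|\Psi_1(X)||\Psi_2(X')|\lesssim\eta^{-1}e^{g},\quad|\Psi_2(X)||\Psi_1(X')|\lesssim\eta^{-1}e^{-g},\quad e^{|g|}\lesssim\|T\|\lesssim\eta^{-1}e^{|g|},\label{eq:j2}\\
|g|\le Ct(1+|\xi-\xi_0|)+\log(C/\eta),\label{eq:j3}\\
2\sgn(\xi-\xi_0)\,g\ge6\eta t|\xi-\xi_0|-\log(C/\eta)\qquad\text{if }|\xi-\xi_0|\ge C_0.\label{eq:j4}
\end{gather}
\end{lemma}

\begin{proof}
For a solution $\psi$, put $\omega(\psi)\coloneqq|\psi_1|^2-|\psi_2|^2$. Direct computation gives
\begin{equation}\label{eq:omega}
\omega_x=2\eta|\psi|^2,\qquad\omega_t=\eta\,\psi^*(8\xi+4i\sigma_3Q)\psi.
\end{equation}
Thus $\omega(\psi^-)=2\eta\int_{-\infty}^x|\psi^-|^2$ and $\omega(\psi^+)=-2\eta\int_x^\infty|\psi^+|^2$. In particular $|r_\pm|<1$, so $\psi_1^-\ne0$ and $g$ is harmonic.

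Since $|\p_x|\psi||\le(\eta+|u|)|\psi|$ and $\|u\|_{L^2}\le1$, the norm $|\psi|$ changes by at most a factor $e^2$ on a unit interval. Therefore
\begin{equation}\label{eq:coer}
\eta|\psi^\mp|^2\lesssim\pm\omega(\psi^\mp)\le|\psi^\mp|^2.
\end{equation}
The identity $|a|^2=|(\psi^-)^*\sigma_3\psi^+|^2-\omega(\psi^-)\omega(\psi^+)$ now gives the first bound in \eqref{eq:j1}.

The second bound is the classical trace formula. On the real axis $\omega(\psi^-)=1$, so $2\log|\psi_1^-|=-\log(1-|r_-|^2)$. Cauchy's theorem for $\log(e^{i\vartheta}\psi_1^-)$, together with \eqref{eq:asym}, gives
\[
-\int_\R\log(1-|r_-|^2)\,d\xi=\pi\int_{-\infty}^x|u|^2\le\pi.
\]
As $r_-=O(1/z)$, it belongs to the Hardy space, and the bound passes to horizontal lines. Reflection in $x$ gives the bound for $r_+$.

Next, $|\Psi_1(X)|$ is comparable to $e^g|\Psi_1(X')|$, because $|r_-|<1$. The rows of $\Psi^{-1}$ have norms $|\Psi_2|$ and $|\Psi_1|$, and $\|T^{-1}\|=\|T\|$. So \eqref{eq:j2} follows from \eqref{eq:j1} and $\Psi_1(X)=T\Psi_1(X')$.

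Finally, let $\omega=\omega(\psi^-)$. By \eqref{eq:omega}, $|\omega_t-4\xi\omega_x|\le2\|u\|_{L^\infty}\omega_x$. Hence $\omega$ is monotone along the curves with velocities $-4\xi\pm2\|u\|_{L^\infty}$. By \eqref{eq:b}, $2\int_0^t\|u\|_{L^\infty}ds\le C_0t$. Since $\omega$ increases in $x$, we obtain
\[
\omega\big(0,y+4t(\xi-\xi_0)-C_0t\big)\le\omega(t,x)\le\omega\big(0,y+4t(\xi-\xi_0)+C_0t\big).
\]
By \eqref{eq:omega} and \eqref{eq:coer},
\[
2\eta\le\p_x\log\omega\le C,\qquad\Big|2g-\log\frac{\omega(X)}{\omega(X')}\Big|\le\log(C/\eta).
\]
These inequalities imply \eqref{eq:j3} and \eqref{eq:j4}.
\end{proof}

\subsection{A dichotomy}
We use the following consequence of the Beurling-Nevanlinna theorem \cite[Section 4.5]{Ran}. Let $w$ be subharmonic near the disc $|z-z_0|\le d$, and let $m_1,m_2\ge0$. Suppose that $w\le m_2$ on the disc and that $w\le m_1$ on a curve joining $z_0$ to its boundary. Then
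\begin{equation}\label{eq:beur}
w(z)\le m_1+\tfrac4\pi m_2\sqrt{|z-z_0|/d}\qquad\text{for }|z-z_0|<d.
\end{equation}
Put $\delta\coloneqq t^{-3}$, and for real $s$ let $I_s\coloneqq\{\xi+i\delta:|\xi-s|\le t^{-2}\}$.

\begin{lemma}\label{lem:dich}
There is an absolute constant $C_1$ with the following property. If $\ell\coloneqq5\log t+C_1$ and $|s-\xi_0|\le C_0+1$, then $g\le\ell$ on all of $I_s$, or $g\ge-\ell$ on all of $I_s$.
\end{lemma}

\begin{proof}
By \eqref{eq:j2}, \eqref{eq:j3}, and $\|T(\bar z)\|=\|T(z)\|$, we have $\|T\|\le|\eta|^{-2}e^{Ct}$ on the rectangle $|\xi-s|\le2$, $|\eta|\le1$. The maximum principle for $((z-s)^2-4)^2T(z)$ then shows that the subharmonic function $w\coloneqq\log\|T\|$ satisfies $w\le Ct$ for $|z-s|\le1$.

Suppose that $z_\pm\in I_s$ satisfy $\pm g(z_\pm)>\ell$. Consider the convex set
\[
\mathcal D\coloneqq\{z:|z-s|\le\tfrac12,\ \eta\ge t^{-5}\}.
\]
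By Sard's theorem, we can choose $c\in(0,1)$ which is a regular value of $g$ and of its restrictions to the two boundary arcs of $\mathcal D$, and which is not attained at the corners. The set $\{g=c\}\cap\mathcal D$ contains no closed curve, by the maximum principle. So it is a finite union of disjoint arcs with endpoints on $\p\mathcal D$. One of these arcs, say $\gamma$, separates $z_+$ from $z_-$. It therefore meets $I_s$ at some point $z_0$. By \eqref{eq:j2}, $w\le5\log t+C$ on $\gamma$.

\emph{Case 1: $\gamma$ has an endpoint on the circle $|z-s|=\frac12$.} We apply \eqref{eq:beur} with $d=\frac14$. Since $|z_\pm-z_0|\le2t^{-2}$, we get $w(z_\pm)\le5\log t+C$.

\emph{Case 2: both endpoints $z_1,z_2$ of $\gamma$ lie on the line $\eta=t^{-5}$.} Since $\gamma$ reaches height $\delta$, we may apply \eqref{eq:beur} at $z_j$ with $d=\delta/2$. On the vertical segment from $z_j$ to $\bar z_j$, this gives
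\[
w\le5\log t+C+Ct\sqrt{t^{-5}/\delta}\le5\log t+C'.
\]
These two segments, the arc $\gamma$, and its reflection in the real axis form a Jordan curve. It encloses one of the two components of $\mathcal D\setminus\gamma$, hence one of the points $z_\pm$. By the maximum principle, $w\le5\log t+C'$ at that point.

In both cases, \eqref{eq:j2} gives $|g|\le5\log t+C''$ at one of the points $z_\pm$. This is a contradiction if $C_1\ge C''$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ker}}
\emph{Step 1: a formula for the kernel.} Let a dot denote the derivative at $\epsilon=0$ along the solutions with data $u(0)+\epsilon f$, $\epsilon\in\R$. Then $\dot u(t)=S(t,0)f$. For a function $M$ defined off the real axis, write $[M](\xi)\coloneqq M(\xi+i0)-M(\xi-i0)$. By \eqref{eq:asym}, $\dot\Psi\Psi^{-1}=\dot M_1/z+O(z^{-2})$. Cauchy's theorem in the two half-planes therefore gives
\begin{equation}\label{eq:rec}
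\dot u(X)=-\frac1\pi\int_\R[\dot\Psi\Psi^{-1}(X)]_{12}\,d\xi.
\end{equation}

Let $\eta>0$, and let $E_{ij}$ be the matrix units. At time zero, the matrix $Y\coloneqq\Psi^{-1}\dot\Psi$ is traceless and satisfies $\p_yY=\Psi^{-1}\dot Q\Psi$. To the left of the support of $f$ we have $\dot\psi^-=0$, so $Y=Y_{12}E_{12}$ there. To the right of the support we have $\dot\psi^+=0$, so $Y_{12}=0$ there. Thus, at a point $X_0=(0,y_0)$ to the left of the support,
\[
Y(X_0)=-E_{12}\int(\Psi^{-1}\dot Q\Psi)_{12}(0,y)\,dy.
\]
Let $T_0$ be the transfer matrix from $X_0$ to $X$. Differentiating $\Psi(X)=T_0\Psi(X_0)$ gives
\begin{equation}\label{eq:rep}
\dot\Psi\Psi^{-1}(X)=\dot T_0T_0^{-1}-\int|f(y)|\,F(y;z)\,dy.
\end{equation}
Here, for $f(y)\ne0$ and $X'=(0,y)$, we have set
\[
\Sigma\coloneqq\dot Q(X')/|f(y)|,\qquad\hat\Sigma\coloneqq\Psi(X')^{-1}\Sigma\Psi(X'),\qquad F\coloneqq\hat\Sigma_{12}\,\Psi(X)E_{12}\Psi(X)^{-1}.
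\]
The matrix $\Sigma$ is off-diagonal, has norm one, and satisfies $\Sigma^\sharp=\Sigma$. If we define $F\coloneqq F^\sharp$ for $\eta<0$, then \eqref{eq:rep} holds there as well. The term $\dot T_0T_0^{-1}$ is entire and has no jump. By \eqref{eq:rec}, it now suffices to show that
\begin{equation}\label{eq:goal}
\Big|\int_{-R}^R[F]_{12}\,d\xi\Big|\le Ct^{16}+o(1)\qquad\text{as }R\to\infty,
\end{equation}
with $o(1)$ uniform for $y$ in the support of $f$.

\emph{Step 2: subtracting an entire function.} For $\eta>0$, the entire function $T\Sigma T^{-1}$ equals $F+F_0+F_1$, where
\[
F_0\coloneqq\hat\Sigma_{11}\Psi(X)\sigma_3\Psi(X)^{-1},\qquad F_1\coloneqq\hat\Sigma_{21}\Psi(X)E_{21}\Psi(X)^{-1}.
\]
Let $|M|_o\coloneqq\max(|M_{12}|,|M_{21}|)$ and $r\coloneqq|r_-|+|r_+|$. For $0<\eta\le1$, \eqref{eq:j1} gives $|\Psi\sigma_3\Psi^{-1}|_o\lesssim r/\eta$. Moreover, $\hat\Sigma_{11}=\frac12\operatorname{tr}(\Sigma\,\Psi\sigma_3\Psi^{-1})(X')$ involves only off-diagonal entries of $\Psi\sigma_3\Psi^{-1}$. Together with \eqref{eq:j2}, this yields
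\begin{equation}\label{eq:F}
\|F\|\lesssim\eta^{-2}e^{2g},\qquad\|F_1\|\lesssim\eta^{-2}e^{-2g},\qquad|F_0|_o\lesssim\eta^{-2}r(X)r(X').
\end{equation}

Define
\[
G\coloneqq[\xi_0+C_0+1,\infty)\cup\{s:|s-\xi_0|<C_0+1,\ g\ge-\ell\text{ on }I_s\}.
\]
By Lemma \ref{lem:dich} and \eqref{eq:j4}, after increasing $C_1$ if necessary,
\begin{equation}\label{eq:G}
g\ge-\ell\text{ on }I_s\text{ for }s\in G,\qquad g\le\ell\text{ on }I_s\text{ for }s\notin G.
\end{equation}
The function
\[
\chi(z)\coloneqq\frac1{\delta\sqrt\pi}\int_Ge^{-(z-s)^2/\delta^2}ds
\]
is entire and real on $\R$. For $|\eta|\le\delta$, it satisfies
\begin{equation}\label{eq:chi}
|\chi|\lesssim e^{-\dist(\xi,G)^2/\delta^2},\qquad|1-\chi|\lesssim e^{-\dist(\xi,\R\setminus G)^2/\delta^2}.
\end{equation}
Put $\tilde F\coloneqq F-\chi\,T\Sigma T^{-1}$. Then $[\tilde F]=[F]$ and $\tilde F^\sharp=\tilde F$. For $\eta>0$,
\[
\tilde F=(1-\chi)F-\chi F_0-\chi F_1.
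\]

We move the two integrals in \eqref{eq:goal}, with $\tilde F$ in place of $F$, to the lines $\eta=\pm\delta$. By \eqref{eq:asym}, on the vertical segments $\xi=\pm R$, $0\le\eta\le\delta$, we have
\[
F=O\big(e^{8\eta t(\xi-\xi_0)}\big),\qquad F_1=O\big(e^{-8\eta t(\xi-\xi_0)}\big),\qquad F_0=O(1/R).
\]
The constants here may depend on $u$, $X$, and the support of $f$. In view of \eqref{eq:chi}, these segments contribute $O(1/R)$, and so do their reflections. By \eqref{eq:F} and \eqref{eq:j1}, the horizontal lines contribute at most
\begin{equation}\label{eq:hor}
2\int_\R|\tilde F(\xi+i\delta)|_o\,d\xi\lesssim t^6+t^6\int_\R\Big(|1-\chi|e^{2g}+|\chi|e^{-2g}\Big)(\xi+i\delta)\,d\xi.
\end{equation}

\emph{Step 3: the last integral.} First let $|\xi-\xi_0|\le C_0+2$. If $g(\xi+i\delta)\le\ell$, then $|1-\chi|e^{2g}\lesssim t^{10}$. Otherwise, \eqref{eq:G} gives $\dist(\xi,\R\setminus G)\ge t^{-2}$. Then \eqref{eq:chi} and \eqref{eq:j3} give $|1-\chi|e^{2g}\lesssim e^{-t^2+Ct}\lesssim1$. The same argument shows that $|\chi|e^{-2g}\lesssim t^{10}$.

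Next let $d\coloneqq\xi-\xi_0\ge C_0+2$. By \eqref{eq:j3}, \eqref{eq:j4}, and \eqref{eq:chi},
\[
|\chi|e^{-2g}\lesssim\delta^{-1}e^{-6\delta td},\qquad|1-\chi|e^{2g}\lesssim e^{-t^6(d-C_0-1)^2+Ct(1+d)}.
\]
The integrals of these bounds over $d\ge C_0+2$ are $\lesssim t^5$ and $\lesssim1$, respectively. The region $\xi-\xi_0\le-C_0-2$ is symmetric. So the right-hand side of \eqref{eq:hor} is $\lesssim t^{16}$, which proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:lin}}
Let $\mathcal Vf\coloneqq-i(2|\phi|^2f+\phi^2\bar f)$. Then
\[
\|\mathcal V\|_{L^\infty\to L^1}\le3,\qquad\|\mathcal V\|_{L^2\to L^1}+\|\mathcal V\|_{L^\infty\to L^2}\lesssim b,\qquad\|\mathcal V\|_{L^2\to L^2}\lesssim b^2.
\]
Since $\|e^{it\D}\|_{L^1\to L^\infty}\le|t|^{-1/2}$, the $j$-th term in the Dyson series for $S(t,s)$ has $L^1\to L^\infty$ norm at most $C^{j+1}|t-s|^{(j-1)/2}/\Gamma(\frac{j+1}2)$. We use this for $|t-s|\le10$. For $|t-s|\ge10$, we use Proposition \ref{prop:ker} with translation and reversal of time. The result is
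\[
\|S(t,s)\|_{L^1\to L^\infty}\lesssim|t-s|^{-1/2}+|t-s|^{16}.
\]
Now apply Duhamel's formula on both sides:
\begin{align*}
S(t,0)={}&e^{it\D}+\int_0^te^{i(t-s)\D}\mathcal V(s)e^{is\D}\,ds\\
&+\int_0^t\!\!\int_0^se^{i(t-s)\D}\mathcal V(s)S(s,s')\mathcal V(s')e^{is'\D}\,ds'\,ds.
\end{align*}
By Young's convolution inequality and \eqref{eq:b},
\[
\|S(t,0)\|_{L^2\to L^2}\lesssim\jt+\int_0^t\!\!\int_0^sb(s)b(s')\big(|s-s'|^{-1/2}+t^{16}\big)\,ds'\,ds\lesssim\jt^{18}.
\]
By conservation of mass, the same bound holds from any initial time and in either direction. \qed

\section{Proofs of Theorems \ref{thm:gen} and \ref{thm:prod}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
For fixed $N$ and $t$, the quantity $\alpha_N(t)$ is continuous in $(\phi_0,\Phi_{N,0})\in L^2\times L^2$. So we may take $\phi_0$ Schwartz and $\Phi_{N,0}\in H^1$. Since $\|\cU_N\Phi_N\|_{1/2}^2=N\alpha_N+1$, the first estimate follows from Lemma \ref{lem:exc} and \eqref{eq:mom} with $m=\frac12$. The second follows from the inequality $R_N^{(k)}\le\sqrt{8k\alpha_N}$ of \cite[Lemmas 2.1 and 2.3]{KP}.
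\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
Fix $t$ and $k$. On $L^2(\R^N)$, we now write $\cN=\sum_{j\le N}q_j$, and we define $\|\cdot\|_m$ accordingly. Put
\[
\cN'\coloneqq\sum_{j\le k}q_j,\qquad\cN''\coloneqq\cN-\cN',\qquad\Pi\coloneqq p_1\cdots p_k,\qquad\Pi^\perp\coloneqq1-\Pi.
\]
We set $\cN^{-1}=0$ on the kernel of $\cN$. Comparing joint eigenvalues gives
\begin{equation}\label{eq:ops}
\Pi^\perp(1+\cN'')^{-1}\le\cN'\cN^{-1}\le\Pi^\perp\le\cN'.
\end{equation}
For symmetric $\Upsilon$, we have
\begin{equation}\label{eq:sym}
\ip{\Upsilon}{\cN'\Upsilon}=\frac kN\ip{\Upsilon}{\cN\Upsilon},\qquad\ip{\Upsilon}{\cN'\cN^{-1}\Upsilon}=\frac kN\|1_{\cN\ge1}\Upsilon\|^2.
\end{equation}
Let $O$ be a self-adjoint operator acting in $x_1,\dots,x_k$, with $\|O\|\le1$. It commutes with $\cN''$. So \eqref{eq:ops} and \eqref{eq:sym} give, for symmetric $\Upsilon$ and $\Upsilon'$,
\begin{equation}\label{eq:off}
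|\ip{\Upsilon}{\Pi^\perp O\Pi\Upsilon'}|\le\sqrt{k/N}\,\min\big(\|\Upsilon\|\|\Upsilon'\|_{1/2},\ \|\Upsilon\|_{1/2}\|\Upsilon'\|\big).
\end{equation}

\emph{Upper bound.} Write $\Phi=\Phi_N(t)$ and $E\coloneqq\jt^7\Lambda(t)^3$. Let $\Phi'\coloneqq e^{i\theta}\cU_N^*1_{\cN\le N}\Theta$, with $\theta$ the minimizer in Proposition \ref{prop:norm}. By that proposition, Lemma \ref{lem:gauss}, and $\cN\le N$,
\[
\|\Phi-\Phi'\|\lesssim\frac E{\sqrt N},\qquad\|\Phi'\|_1\lesssim E,\qquad\|\Phi\|_{1/2}\le\|\Phi'\|_{1/2}+\sqrt{N+1}\,\|\Phi-\Phi'\|\lesssim E.
\]
With $o\coloneqq\ip{\phi^{\otimes k}}{O\phi^{\otimes k}}$, we have
\[
\ip\Phi{O\Phi}-o=2\Re\ip\Phi{\Pi^\perp O\Pi\Phi}+\ip{\Pi^\perp\Phi}{(O-o)\Pi^\perp\Phi}.
\]
By \eqref{eq:ops} and \eqref{eq:sym}, the last term is $\lesssim E^2k/N$ in modulus. By \eqref{eq:off}, replacing $\Phi$ with $\Phi'$ in both entries of the first term costs $\lesssim E^2\sqrt k/N$.

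The operator $1_{\cN'=1}O\Pi$ raises $\cN$ by exactly one, and $\Phi'$ has components only where $\cN$ is even. So this operator has zero expectation in $\Phi'$. Since $1_{\cN'\ge2}\le\sum_{i<j\le k}q_iq_j$, symmetry gives
\[
|\ip{\Phi'}{\Pi^\perp O\Pi\Phi'}|\le\|1_{\cN'\ge2}\Phi'\|\le\frac kN\|\cN\Phi'\|\lesssim E\,\frac kN.
\]
Taking the supremum over $O$, we obtain $R_N^{(k)}(t)\lesssim E^2k/N$. This is the first bound in \eqref{eq:main}. The second follows from Theorem \ref{thm:lin} and \eqref{eq:b}.

\emph{Lower bound.} Take $O=1-2\Pi$. By \eqref{eq:ops} and \eqref{eq:sym},
\[
R_N^{(k)}(t)\ge2\|\Pi^\perp\Phi\|^2\ge\frac{2k}N\big(1-|(\cU_N\Phi)_0|^2\big).
\]
By Proposition \ref{prop:norm}, $|(\cU_N\Phi)_0|^2\to\det(1-Z^*Z)^{1/2}$ as $N\to\infty$. Hence \eqref{eq:lower} holds whenever $\sv(t)\ne0$.

The set of such times is open, by Lemma \ref{lem:v}. Suppose that $\sv$ vanished on an interval. Then \eqref{eq:SS} would give $K\bar\su=0$, and hence $K=0$, at almost every time in that interval. This is impossible, because $K$ differs from the nonzero multiplication operator $\kappa\phi^2$ by an operator of finite rank. So the set is also dense.
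\end{proof}

\end{document}
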